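\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}

\newcommand{\ex}{{\rm ex}}
\newcommand{\bal}{{\rm bal}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\case}[1]{\medskip\noindent\textit{\textbf{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Balanceable graphs and balancing numbers\\ in any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A copy of a graph $G$ in an $r$-edge-colored complete graph is balanced if it uses the colors as equally as possible. We prove a local--global principle for graphs with $m\ge m_0(r)$ edges and maximum degree at most $m^{1/12}$. A large complete graph with nearly equal color classes contains a balanced copy of such a graph $G$ as soon as it contains a copy that is balanced modulo an integer determined by the degree sequence of $G$. For three colors, it follows that parity is the only obstruction to the balanceability of these graphs. It also follows that for every $r\ge3$ there are $r$-balanceable graphs with quadratic balancing number, contrary to the expectation of Bowen, Hansberg, Montejano and M\"uyesser.

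We then consider colorings with sparse color classes. We show that the balancing number of a forest is either $O(n)$ or $\Omega(n^2)$, and we decide between the two for all large trees with $rk$ edges that satisfy the degree bound above. We determine the $r$-balancing numbers of $P_{rk}$ and $C_{rk}$ exactly for every $r$, every even $k\ge6r$ and all large $n$. Finally, we prove the conjecture of the same authors that the $3$-balancing number of $P_{3k}$ is $(\frac{k-1}{2}+o(1))n$ for every $k$.
\end{abstract}

\section{Introduction}

Ramsey's theorem finds a monochromatic copy of a given graph in every edge-coloring of a large complete graph. A copy in which the colors are mixed can be expected only if no color is scarce. The structures forced by such a hypothesis were first described by Cutler and Mont\'agh \cite{CM}, who confirmed a conjecture of Bollob\'as. They were studied further in \cite{FS,BLM,CHM,GN}. We describe them in the following language, where an \emph{$r$-coloring} is a coloring of edges with colors from $[r]$, and $r\ge2$.

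\begin{definition}
A \emph{template} is a finite set $T$ with a symmetric function $\chi\colon T\times T\to[r]$. It is \emph{full} if $\chi$ takes all $r$ values. Its \emph{$t$-blow-up} is the complete graph on the union of disjoint $t$-sets $V_x$, $x\in T$, in which an edge with ends in $V_x$ and $V_y$ has color $\chi(x,y)$. Here $x=y$ is allowed.
\end{definition}

The next theorem was conjectured by Bowen, Hansberg, Montejano and M\"uyesser \cite{BHMM}, who obtained a weaker exponent, and was proved by Gir\~ao and Hancock.

\begin{theorem}[\cite{GH}]\label{thm:GH}
For all $r,t\ge2$ there is a $C$ such that, for large $n$, every $r$-coloring of $K_n$ with at least $Cn^{2-1/t}$ edges in each color contains the $t$-blow-up of a full template.
\end{theorem}

A main application of such results is to find subgraphs that use all colors equally. The \emph{color vector} of a colored graph lists its number of edges in each color. For a graph with $m$ edges, a vector in $\Z^r$ is \emph{balanced} if its entries have sum $m$ and lie in $\{\lfloor m/r\rfloor,\lceil m/r\rceil\}$. A copy of the graph is balanced if its color vector is.

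\begin{definition}[\cite{CHM,BHMM}]
For a family $\mathcal F$ of $r$-colored graphs, $\ex_r(K_n,\mathcal F)$ is the least integer $s$ with $0\le s<\lfloor\binom n2/r\rfloor$ such that every $r$-coloring of $K_n$ with more than $s$ edges in each color contains a member of $\mathcal F$. It is $\infty$ if no such $s$ exists. When $\mathcal F$ consists of the balanced colorings of a graph $G$, this quantity is the \emph{$r$-balancing number} $\bal_r(n,G)$. The graph $G$ is \emph{$r$-balanceable} if $\bal_r(n,G)<\infty$ for all large $n$.
\end{definition}

The upper limit on $s$ excludes the values for which the condition is vacuous. Below, a bound of the form $\Omega(n^2)$ allows the value $\infty$.

Two problems remain from \cite{BHMM}: to decide which graphs are $r$-balanceable, and to find the balancing numbers of basic graphs such as paths. We solve the first for large graphs of small maximum degree when $r=3$, and reduce it to a congruence for every $r$. For the second, we find the order of magnitude for long paths in any number of colors, and in many cases the exact value.

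\subsection{Balanceable graphs}

Caro, Hansberg and Montejano \cite{CHM} proved that $G$ is $2$-balanceable if and only if it has both a cut and an induced subgraph with half of its edges, up to rounding. In that case $\bal_2(n,G)=o(n^2)$. This criterion has been worked out for several classes of graphs \cite{DHV,AMS}.

For $r\ge3$, unavoidable patterns decide whether $\bal_r(n,G)=o(n^2)$, as shown in \cite{BHMM}. They do not decide balanceability, because a template need not give rise to any coloring with equal color classes. The authors of \cite{BHMM} nevertheless expected that every $r$-balanceable graph has subquadratic balancing number. They left open the balanceability of $C_{6k+3}$ in three colors.

Our main theorem uses the near-equality of the color classes directly. It shows that, for graphs of small maximum degree, all obstructions are arithmetic.

\begin{definition}
A graph $G$ with $m\ge1$ edges is \emph{spread} if $\Delta(G)\le m^{1/12}$. A positive integer is a \emph{common degree} of $G$ if at least $\sqrt m$ vertices have this degree. The \emph{period} $D(G)$ is the greatest common divisor of the common degrees.
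\end{definition}

A spread graph has a common degree, since otherwise its degree sum would be at most $\Delta(G)^2\sqrt m<2m$. A spread $d$-regular graph has period $d$.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is an $m_0$ with the following property. Let $G$ be a spread graph with $m\ge m_0$ edges, let $n$ be large in terms of $r$ and $G$, and consider an $r$-coloring of $K_n$ with at least $(\frac1r-m^{-1/3})\binom n2$ edges in each color. This coloring contains a balanced copy of $G$ if and only if it contains a copy of $G$ whose color vector is congruent modulo $D(G)$ to a balanced vector.
\end{theorem}

The closest earlier results are due to Banerjee and Hollom \cite{BH} and to Hogan, Scott and Tsarev \cite{HST}. The latter find a copy of any graph of maximum degree $\Delta$ whose color vector is within $O(r^2\Delta^2\sqrt{\log 2\Delta})$ of being balanced, provided the color classes are equal. Their copies may be spanning. Theorem~\ref{thm:main} needs a large host, and it determines when the error can be removed entirely. It leads to the following explicit criteria.

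\begin{theorem}\label{thm:explicit}
Let $r\ge2$, and let $G$ be a spread graph with $m\ge m_0(r)$ edges.
\begin{enumerate}[(i)]
\item If $r\le3$, then $G$ fails to be $r$-balanceable if and only if all its degrees are even and $m/r$ is an odd integer.
\item If $D(G)=1$, or if $m=rk$ and $D(G)$ divides $k$, then $G$ is $r$-balanceable.
\item If $G$ is $d$-regular, $m=rk$ and $r\ge r_0(d)$, then $G$ is $r$-balanceable if and only if $d$ divides $k$.
\end{enumerate}
\end{theorem}

The parity obstruction in (i) is known for $r=2$, see \cite{DHV}. We prove it for every $r$ and for graphs of any size in Proposition~\ref{prop:parity}. In particular, $C_{6k+3}$ is not $3$-balanceable. Part (ii) refutes the expectation mentioned above.

\begin{corollary}\label{cor:quadratic}
For every $r\ge3$ there are infinitely many $r$-balanceable graphs $G$ with $\bal_r(n,G)=\Theta(n^2)$.
\end{corollary}

\subsection{Tur\'an bounds for trees, paths and cycles}

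Write $P_m$ for the path with $m$ edges. The $2$-balancing numbers of paths were found in \cite{CHM}, and those of the balanceable even cycles were found up to an additive constant in \cite{DEHV}. For more colors, it was shown in \cite{BHMM} that
\begin{equation}\label{eq:old}
\Big(\frac{k-1}{2}+o(1)\Big)n\le\bal_3(n,P_{3k})\le(k+o(1))n.
\end{equation}
The same paper proves that $\bal_r(n,P_{rk})=o(n^2)$ for large even $k$, whereas for odd $k$ this number is $\Omega(n^2)$ for infinitely many $r$, starting with $r=7$. We first show that nothing lies between the linear and the quadratic behavior.

\begin{theorem}\label{thm:gap}
Let $\mathcal F$ be a finite family of $r$-colored forests. If every full template has a blow-up containing a member of $\mathcal F$, then $\ex_r(K_n,\mathcal F)=O(n)$. Otherwise $\ex_r(K_n,\mathcal F)=\Omega(n^2)$.
\end{theorem}

For large spread trees, the parity construction of \cite{BHMM} is the only source of quadratic behavior.

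\begin{theorem}\label{thm:trees}
Let $G$ be a spread tree with $rk\ge m_0(r)$ edges and exactly $\ell$ vertices of odd degree. If $k$ is odd and $r>\binom{\ell+2}{2}$, then $\bal_r(n,G)=\Omega(n^2)$. In all other cases $\bal_r(n,G)=\Theta(n)$.
\end{theorem}

Thus, for $k$ large in terms of $r$, the number $\bal_r(n,P_{rk})$ is linear precisely when $k$ is even or $r\le6$. For even $k$ we find its exact value.

\begin{theorem}\label{thm:exact}
Let $r\ge2$, let $k\ge6r$ be even, and put $a=(r-1)k/2-1$. For all large $n$,
\[
\bal_r(n,P_{rk})=\bal_r(n,C_{rk})=\left\lfloor\frac{\binom a2+a(n-a)+1}{r-1}\right\rfloor .
\]
\end{theorem}

The condition $k\ge6r$ has the right order of magnitude. Indeed, let $r-1$ of the colors form large vertex-disjoint complete bipartite graphs, as in \cite{BHMM}. A path meeting all of them has at least $r-2$ edges of the last color, so $\bal_r(n,P_{rk})=\Omega(n^2)$ for $k<r-2$.

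It was conjectured in \cite{BHMM}, and proved there for $k\le2$, that the lower bound in \eqref{eq:old} is the truth. We confirm this.

\begin{theorem}\label{thm:three}
For every $k\ge1$, $\bal_3(n,P_{3k})=\frac{k-1}{2}\,n+O_k(1)$.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:explicit} derives its consequences. Forests and trees are treated in Section~\ref{sec:trees}. Section~\ref{sec:paths}, on paths and cycles, can be read on its own. The last section lists what remains open.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The proof has two parts. We first obtain a nearly balanced copy by rounding a fractional one. The rounding uses linear algebra in the manner of Beck and Fiala \cite{BF}, and a linear relaxation is also the starting point of \cite{HST}. We then remove the error with switches reserved in advance. Local switches are a familiar tool in zero-sum Ramsey theory (see, e.g., \cite{KLMS}), and our use of a lattice to describe divisibility obstructions is in the spirit of \cite{KM}.

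\subsection{Preliminaries}

Throughout this section, $G$ is a spread graph with $m$ edges, maximum degree $\Delta$ and period $D$, and $m$ is large in terms of $r$. Implicit constants depend only on $r$. For $U\subseteq V(G)$, we write $N[U]$ for the set consisting of $U$ and its neighbors.

Let $\e_1,\dots,\e_r$ be the unit vectors of $\Z^r$, and let $\Z^r_0$ be the subgroup of vectors with sum zero. For a template $T$ and $x,y\in T$, put $\e(x,y)=\e_{\chi(x,y)}$. To any map $f\colon V(G)\to T$ we associate the vector
\[
\sigma(f)=\sum_{uv\in E(G)}\e(f(u),f(v)).
\]
It is the color vector of a copy of $G$ in any large blow-up of $T$.

Fix a point $z\in T$ and define
\[
\delta(x)=\e(x,z)-\e(z,z),\qquad \lambda(x,y)=\e(x,y)-\e(z,z)-\delta(x)-\delta(y).
\]
Note that $\delta(z)=0$. There are at most $r$ distinct vectors $\delta(x)$ and at most $r^3$ distinct vectors $\lambda(x,y)$. Let $\Lambda\subseteq\Z_0^r$ be the subgroup generated by the vectors $\lambda(x,y)$ with $x,y\in T$.

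Call $T$ \emph{nearly equitable} if each color occupies a proportion of $T\times T$ that is within $rm^{-1/3}$ of $1/r$. Such a template is full. We say that $T$ \emph{suits} $G$ if $T$ is nearly equitable, or if $T$ is full and $G$ is a forest. The second alternative is needed only in Section~\ref{sec:trees}.

We use two known results. The first is due to Erd\H os. The second is a weak form of a theorem of van Emde Boas and Kruyswijk, which gives the bound $D(1+(r-1)\log D)$.

\begin{lemma}[\cite{Er}]\label{lem:erdos}
For all $\alpha>0$ and $m,s\in\mathbb N$, and all large $n$, every subset of $[n]^m$ of size at least $\alpha n^m$ contains a product of $m$ sets of size $s$.
\end{lemma}

\begin{lemma}[see {\cite[Theorem 1.1]{AGP}}]\label{lem:zerosum}
Every sequence of $rD^2$ elements of $(\Z/D\Z)^r$ has a nonempty subsequence with sum zero.
\end{lemma}

\begin{lemma}\label{lem:template}
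Let $n$ be large in terms of $r,m,t$. Let $K_n$ be colored as in Theorem~\ref{thm:main}, and let $F$ be a set of at most $t$ vertices. Then $K_n-F$ contains the $t$-blow-up of a nearly equitable template such that each vertex of $F$ is joined to each class in a single color.
\end{lemma}

\begin{proof}
Choose a sequence of $m$ vertices of $K_n-F$ independently and uniformly. Changing one term changes the proportion of pairs of a given color by at most $2/m$. By the bounded differences inequality, with probability at least $1/2$ the terms are distinct and every such proportion is within $m^{-1/3}/2$ of the density of the color in $K_n$.

For each such sequence, record the colors between its terms, and between its terms and $F$. The number of possible records does not depend on $n$. By Lemma~\ref{lem:erdos}, there are sets $V_1,\dots,V_m$ of any prescribed size whose product consists of such sequences, all with the same record. These sets are necessarily disjoint. By Ramsey's theorem, each contains a monochromatic $K_t$. These cliques form the required blow-up, since the diagonal affects the proportions by at most $1/m$.
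\end{proof}

\subsection{Rounding and switching}

In the next two lemmas, $b$ is a balanced vector, $T$ is a template that suits $G$, and $T^+$ is any template containing $T$ with the same colors. The group $\Lambda$ is always that of $T$.

\begin{lemma}\label{lem:round}
Let $W\subseteq V(G)$ with $|W|\le2\Delta\sqrt m$. Every map $W\to T^+$ extends to a map $f\colon V(G)\to T^+$ such that $f(V(G)\setminus W)\subseteq T$ and $\|\sigma(f)-b\|=O(\Delta^2)$.
\end{lemma}

\begin{proof}
We will construct a random extension $f$ with $\E\sigma(f)=b$. The vertices with random images will be grouped into \emph{blocks}, and different blocks will be mapped independently.

Such an extension can be rounded as follows. Take $s$ blocks, no two of them joined by an edge, and keep the distributions of the other blocks fixed. Then $\E\sigma(f)$ is an affine function of the $s$ distributions. The choices of these distributions that preserve its value form a nonempty polytope, defined by nonnegativity and $s+r$ equations. A vertex of this polytope has at most $s+r$ nonzero coordinates, so it leaves at most $r$ of the $s$ blocks random. Fix those blocks arbitrarily. If every block meets at most $L$ edges, this step makes all $s$ blocks deterministic and changes $\E\sigma(f)$ by $O(L)$.

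Note that $W$ meets at most $2\Delta^2\sqrt m\le2m^{2/3}$ edges.

\case{Case 1: $T$ is nearly equitable.}
For independent uniform $x,y\in T$, put $\rho=\E\,\e(x,y)$ and $\eta(x)=\E_y\,\e(x,y)-\rho$. If all vertices outside $W$ are mapped to $T$ independently and uniformly, then $\E\sigma(f)=b+O(m^{2/3})$. We correct this error along a matching.

The set $N[W]$ meets $O(\Delta^3\sqrt m)=o(m)$ edges. Hence we can greedily find an induced matching $M$ that avoids $N[W]$ and has at least $m/(4\Delta^2)$ edges. For $uv\in M$, prescribing $f(u)=x$ and $f(v)=y$ changes $\E\sigma(f)$ by
\[
\psi_{uv}(x,y)=\e(x,y)-\rho+(d(u)-1)\eta(x)+(d(v)-1)\eta(y).
\]
Since $M$ is induced, the changes caused by different edges of $M$ add up.

Let $H\subset\mathbb R^r$ be the hyperplane of vectors with sum zero, and let $\theta\in H$ be a unit vector. For uniform $x,y$, the variable $X=\theta\cdot\psi_{uv}(x,y)$ has mean zero and satisfies $|X|\le4\Delta$. The covariance of $\theta\cdot\e(x,y)$ with $\theta\cdot\eta(x)$ is $\E(\theta\cdot\eta(x))^2\ge0$, and likewise for $\theta\cdot\eta(y)$. Therefore
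\[
\E X^2\ge\operatorname{Var}(\theta\cdot\e(x,y))=\sum_i\rho_i\theta_i^2-(\rho\cdot\theta)^2\ge\frac1{2r}.
\]
If $\beta$ is the maximum of $X$, then $0\le\E[(\beta-X)(X+4\Delta)]=4\Delta\beta-\E X^2$, so $\beta\ge1/(8r\Delta)$. As $\theta$ was arbitrary, the convex hull of the vectors $\psi_{uv}(x,y)$ contains the ball of radius $1/(8r\Delta)$ about the origin of $H$.

By choosing a distribution of $(f(u),f(v))$ for each $uv\in M$, we can thus shift $\E\sigma(f)$ by any vector of $H$ of length at most $m/(32r\Delta^3)$. This bound is at least $m^{3/4}/(32r)$, so we can arrange that $\E\sigma(f)=b$.

The blocks are the edges of $M$ and the remaining single vertices outside $W$. They can be split greedily into at most $2\Delta$ families of pairwise nonadjacent blocks. Round these families in turn, at a cost of $O(\Delta)$ each.

\case{Case 2: $T$ is full and $G$ is a forest.}
Root each component. Repeatedly choose a lowest vertex whose subtree has at least $4r\Delta$ vertices, put it in a set $S$, and discard that subtree. There are at most $2m$ non-isolated vertices, so $|S|\le m/(2r\Delta)$. Every component of $G-S$ has fewer than $4r\Delta$ vertices, and fewer than $\lfloor m/r\rfloor$ edges meet $S\cup W$. Map $S\setminus W$ to $z$, and take the components of $G-(S\cup W)$ as blocks.

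For each color $i$ choose $x_i,y_i\in T$ with $\chi(x_i,y_i)=i$. Let $f_i$ be an extension that sends the two sides of every block to $x_i$ and $y_i$. We claim that $b$ is a convex combination of the vectors $\sigma(f_i)$. Otherwise some $\theta\in\mathbb R^r$ satisfies $\theta\cdot\sigma(f_i)<\theta\cdot b$ for all $i$. Since $b$ and the $\sigma(f_i)$ all have sum $m$, we may normalize so that the smallest entry of $\theta$ is $0$ and the largest is $\theta_j=1$. Then $\theta\cdot\sigma(f_j)>m-\lfloor m/r\rfloor\ge\theta\cdot b$, a contradiction.

Write $b=\sum p_i\sigma(f_i)$ as a convex combination, and let each block independently follow $f_i$ with probability $p_i$. No two blocks are adjacent, so $\E\sigma(f)=b$. Each block meets $O(\Delta^2)$ edges, and one rounding step finishes the proof.
\end{proof}

\begin{lemma}\label{lem:switch}
Suppose that $g\colon V(G)\to T^+$ satisfies $\sigma(g)-b\in\Lambda+D\Z^r$. Then there is a map $f\colon V(G)\to T^+$ with $\sigma(f)=b$ such that $f(v)=g(v)$ whenever $f(v)\notin T$.
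\end{lemma}

\begin{proof}
\case{Step 1: Keeping a small part of $g$.}
For $U\subseteq V(G)$, let $g_U$ agree with $g$ on $U$ and equal $z$ elsewhere. Choose a minimal $U$ with $\sigma(g_U)\equiv\sigma(g)\pmod D$. For an independent set $I\subseteq U$ we have
\[
\sigma(g_U)-\sigma(g_{U\setminus I})=\sum_{v\in I}\big(\sigma(g_U)-\sigma(g_{U\setminus\{v\}})\big).
\]
By minimality and Lemma~\ref{lem:zerosum}, $U$ contains no independent set of size $rD^2$. Hence $|U|\le rD^2(\Delta+1)=O(\Delta^3)$.

Let $W_0$ consist of $N[U]$ and all vertices whose degree is positive but not common. Then $|W_0|\le\Delta\sqrt m+O(\Delta^4)$. Suppose that $f$ agrees with $g_U$ on $W_0$ and maps all other vertices to $T$. An edge meeting $U$ contributes nothing to $\sigma(f)-\sigma(g_U)$. Any other edge $uv$ contributes $\lambda(f(u),f(v))+\delta(f(u))+\delta(f(v))$. Thus
\[
\sigma(f)-\sigma(g_U)\equiv\sum_{v\notin W_0}d(v)\,\delta(f(v))\pmod\Lambda .
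\]
All degrees in this sum are multiples of $D$. So every such $f$ satisfies
\begin{equation}\label{eq:coset}
b-\sigma(f)\in\Lambda+D\Z^r.
\end{equation}

\case{Step 2: Reserving switches.}
A switch has a center $v$ of common degree, with two possible images $z$ and $x\in T$. In a \emph{vertex switch}, all neighbors of $v$ are mapped to $z$. In an \emph{edge switch}, one neighbor of common degree is mapped to some $y\in T$, and the others to $z$. Moving $v$ from $z$ to $x$ changes $\sigma$ by
\[
d(v)\delta(x)\qquad\text{or}\qquad d(v)\delta(x)+\lambda(x,y),
\]
respectively. Starting at $x$ and moving to $z$ gives the opposite sign.

Let $K=K(r)$ be a large constant. For each sign, each vector $\delta(x)$ and each common degree $d$, reserve $K\Delta^2$ vertex switches with centers of degree $d$. For each sign and each vector $\lambda(x,y)$, reserve $K\Delta^2$ edge switches. Choose the $O(\Delta^3)$ centers at distance at least $3$ from $U$ and from each other.

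This can be done greedily. At any moment only $O(\Delta^5)=o(\sqrt m)$ vertices are excluded, so a center of each common degree is available. Moreover, only $O(\Delta^6+\Delta^2\sqrt m)=o(m)$ edges meet an excluded vertex or a vertex whose degree is not common, so an edge switch is available.

The closed neighborhoods of the centers are disjoint from each other and from $N[U]$. Those of their vertices that lie in $W_0$ are mapped to $z$, in agreement with $g_U$. Let $W$ be the union of $W_0$ and these neighborhoods, so that $|W|\le2\Delta\sqrt m$. Put all switches in their initial positions and apply Lemma~\ref{lem:round}. We obtain a map $f$ whose error $\xi=b-\sigma(f)$ satisfies \eqref{eq:coset} and has norm $O(\Delta^2)$, with a constant independent of $K$.

\case{Step 3: Removing the error.}
By \eqref{eq:coset}, we can write $\xi=\sum_\lambda\alpha_\lambda\lambda+D\zeta$. Here the sum runs over the distinct vectors $\lambda(x,y)$, the integers $\alpha_\lambda$ lie in $[0,D)$, and $\zeta\in\Z_0^r$. In particular $\|D\zeta\|=O(\Delta^2)$. Choosing $x_i,y_i\in T$ with $\chi(x_i,y_i)=i$, we have
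\[
\zeta=\sum_i\zeta_i\big(\e_i-\e(z,z)\big)=\sum_i\zeta_i\big(\lambda(x_i,y_i)+\delta(x_i)+\delta(y_i)\big).
\]
So $\xi$ is an integer combination of the vectors $\lambda(x,y)$ and $\delta(x)$ with coefficients $O(\Delta^2)$, and the coefficients of the $\delta(x)$ are multiples of $D$.

Use edge switches to supply the terms $\lambda(x,y)$. Let $d^*$ be the largest common degree. The remaining error is a combination of the $\delta(x)$ in which each coefficient is a multiple of $D$ of size $O(\Delta^2d^*)$. Such a coefficient can be written as $\sum_d\gamma_dd$, with integers $\gamma_d$ and with $d$ running over the common degrees. By adjusting $\gamma_{d^*}$, we may assume that $0\le\gamma_d<d^*$ for $d\ne d^*$. Then $|\gamma_{d^*}|=O(\Delta^2)$. If $K$ is large enough, the vertex switches supply all these terms, and the resulting map has color vector $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
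One implication is trivial. For the other, let $g$ be an embedding of $G$ whose color vector is congruent modulo $D$ to a balanced vector $b$, and let $F$ be its image. Apply Lemma~\ref{lem:template} with $t=|V(G)|$ to obtain a template $T$. The coloring of $K_n$ makes $T^+=T\cup F$ a template, once we give the pairs $(x,x)$ with $x\in F$ arbitrary colors.

Lemma~\ref{lem:switch} gives a map $f\colon V(G)\to T^+$ with $\sigma(f)=b$ that is injective on $f^{-1}(F)$. For each $x\in T$, send the vertices of $f^{-1}(x)$ to distinct vertices of the class $V_x$. This gives a copy of $G$ with color vector $b$.
\end{proof}

\section{Proofs of Theorem \ref{thm:explicit} and Corollary \ref{cor:quadratic}}\label{sec:explicit}

We first restate the hypothesis of Lemma~\ref{lem:switch} in terms of degrees. For a full template $T$, let $Q=\Z_0^r/\Lambda$. Let $\phi(x)$ and $w_i$ be the images in $Q$ of $\delta(x)$ and $\e_i-\e(z,z)$, and put $\Phi=\phi(T)$. Then $w_{\chi(x,y)}=\phi(x)+\phi(y)$, and hence
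\begin{equation}\label{eq:Phi}
0\in\Phi,\qquad\Phi+\Phi=\{w_1,\dots,w_r\},\qquad\Phi\text{ generates }Q.
\end{equation}
For a map $g\colon V(G)\to T$ and a balanced vector $b$, the image of $\sigma(g)-b$ in $Q$ is
\begin{equation}\label{eq:image}
\sum_{v\in V(G)}d(v)\phi(g(v))-\sum_{i=1}^rb_iw_i .
\end{equation}

The negative statements require colorings whose classes have exactly the same size. We give two constructions.

\begin{proposition}\label{prop:parity}
Let $r\ge2$. If all degrees of $G$ are even and $e(G)/r$ is an odd integer, then $\bal_r(n,G)=\infty$ for infinitely many $n$.
\end{proposition}

\begin{proof}
The equation $rxy=\binom{x+y}{2}$ is symmetric in $x$ and $y$, and is equivalent to $x^2-((2r-2)y+1)x+y^2-y=0$. So if $(x,y)$ is a solution, then so is $(y,(2r-2)y+1-x)$. Starting from $(0,1)$, we obtain infinitely many solutions in positive integers.

For such a solution let $n=x+y$. Give color $1$ to a spanning $K_{x,y}$, and divide the other edges equally among the other colors. Every color has exactly $\binom n2/r$ edges. A graph with even degrees has an even number of edges in every cut, so no copy of $G$ is balanced.
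\end{proof}

\begin{proposition}\label{prop:modd}
For every $d\ge2$ there is an $r_0(d)$ such that, for $r\ge r_0(d)$ and $d\nmid k$, no $d$-regular graph with $rk$ edges is $r$-balanceable.
\end{proposition}

\begin{proof}
Let $\Gamma=(\Z/d\Z)^{d+1}$, and let $|q|$ be the number of nonzero coordinates of $q\in\Gamma$. For $S\subseteq\Gamma$, let $S^+$ be the set of elements that differ from some element of $S$ in at most one coordinate. For a probability distribution $\mu$ on $\Gamma$, let $\mu'$ be its image under $q\mapsto2q$, and put $\kappa=(\mu*\mu+\mu')/2$. Call $\mu$ \emph{good} if it is positive everywhere and $\kappa(S)<\mu(S^+)$ for every nonempty proper subset $S$ of $\Gamma$.

Let $\mu_0(q)$ be proportional to $\varepsilon^{|q|}$. We claim that $\mu_0$ is good for small $\varepsilon>0$. Both $\mu_0(q)$ and the corresponding $\kappa(q)$ are $\Theta(\varepsilon^{|q|})$ as $\varepsilon\to0$. If $0\notin S$ and $j=\min_{q\in S}|q|$, then $\kappa(S)=O(\varepsilon^j)$ and $\mu_0(S^+)=\Omega(\varepsilon^{j-1})$. If $0\in S$ and $j=\min_{q\notin S}|q|$, then $1-\kappa(S)=\Omega(\varepsilon^j)$ and $1-\mu_0(S^+)=O(\varepsilon^{j+1})$. This proves the claim.

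For small $\varepsilon$, the derivative of $\mu\mapsto\mu*\mu$ at $\mu_0$ is also close to twice the identity. Fix such an $\varepsilon$. By the inverse function theorem, every distribution close enough to $\mu_0*\mu_0$ equals $\mu*\mu$ for a good $\mu$. So, for large $r$, there are $q_1,\dots,q_r\in\Gamma$ with sum $(1,\dots,1)$ whose empirical distribution is $\nu=\mu*\mu$ with $\mu$ good. Indeed, we can approximate $\mu_0*\mu_0$ with $q_1,\dots,q_{r-1}$ and use $q_r$ to fix the sum.

By Dirichlet's theorem on simultaneous approximation, there is an infinite sequence of multiples $n$ of $2r$ along which there are integers $n_q=n\mu(q)+o(1)$ for all $q\in\Gamma$. For large $n$ in this sequence, the $n_q$ have sum $n$. Label $n_q$ vertices of $K_n$ with $q$, and label each edge with the sum of the labels of its ends. The number of edges labeled $q$ is
\[
\tfrac12\big(n^2\nu(q)-n\mu'(q)\big)+o(n).
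\]
It falls short of the integer $\binom{n+1}2\nu(q)$ by $n\kappa(q)+o(n)$, and these deficits add up to exactly $n$.

Add a new vertex $v^*$. Since $\mu$ is good, Hall's theorem lets us fill all deficits by giving each edge $v^*u$ a label that differs from the label of $u$ in at most one coordinate. Divide the edges labeled $q$ equally among the colors $i$ with $q_i=q$. Every color then has $\binom{n+1}2/r$ edges.

In the sum of the edge labels of a $d$-regular subgraph, the vertex labels cancel modulo $d$. What remains comes from at most $d$ edges at $v^*$, so it has at most $d$ nonzero coordinates. For a balanced subgraph with $rk$ edges, the sum would be $(k,\dots,k)$, which has $d+1$ nonzero coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
To show that $G$ is $r$-balanceable, it suffices to find a balanced copy in every coloring of a large $K_n$ with at least $\lfloor\binom n2/r\rfloor$ edges in each color. Such a coloring satisfies the hypothesis of Theorem~\ref{thm:main}.

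For (ii), Ramsey's theorem gives a monochromatic copy of $G$. Its color vector is congruent modulo $D(G)$ to a balanced vector, so Theorem~\ref{thm:main} applies. Part (iii) follows from (ii) and Proposition~\ref{prop:modd}.

One direction of (i) is Proposition~\ref{prop:parity}. For the other, suppose that $G$ has a vertex of odd degree or that $m/r$ is not an odd integer. Take $T$ from Lemma~\ref{lem:template}, with $F=\emptyset$ and $t=|V(G)|$. By Lemma~\ref{lem:switch}, it is enough to find $g$ and $b$ for which \eqref{eq:image} vanishes. We may assume that $\chi(z,z)=r$, so that $w_r=0$. By \eqref{eq:Phi}, $\Phi\subseteq\Phi+\Phi$ and $|\Phi+\Phi|\le r\le3$. If $|\Phi|=1$, then $Q$ is trivial and there is nothing to prove.

\case{Case 1: $|\Phi|=3$.}
Then $r=3$ and $\Phi+\Phi=\Phi$. So $Q=\Phi$ is a group of order $3$, and $w_1+w_2=0$. Take $g\equiv z$ and a balanced vector with $b_1=b_2$, which exists for every $m$.

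\case{Case 2: $\Phi=\{0,q\}$ with $q\neq 0$.}
If $2q\ne0$, then $r=3$ and the three colors correspond to $0$, $q$ and $2q$. Their proportions are then $\alpha^2$, $2\alpha(1-\alpha)$ and $(1-\alpha)^2$ for some $\alpha$, and these cannot all be close to $1/3$. Hence $Q$ has order $2$.

If $r=3$ and $w_1=w_2=q$, we argue as in Case 1. Otherwise exactly one color $i$ has $w_i=q$. If $m/r$ is not an odd integer, take $g\equiv z$ and a balanced vector with $b_i$ even. If it is an odd integer, map one vertex of odd degree to a point $x$ with $\phi(x)=q$, and all other vertices to $z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quadratic}]
Let $G$ consist of $2rs$ disjoint copies of $K_5$, where $s$ is large. It has $20rs$ edges and period $4$, so it is $r$-balanceable by Theorem~\ref{thm:explicit}(ii). Now divide the edges of a largest cut of $K_n$ as equally as possible among the first $r-1$ colors, and give the other edges color $r$. Each color has $\Omega(n^2)$ edges. A cut contains at most $3/5$ of the edges of $G$, and $3/5<(r-1)/r$. So no copy of $G$ is balanced.
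\end{proof}

\section{Proofs of Theorems \ref{thm:gap} and \ref{thm:trees}}\label{sec:trees}

A color with linearly many edges need not contain a $K_{2,2}$, so we cannot expect a blow-up of a full template. For embedding forests, a partition according to local structure is an adequate substitute.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The second assertion follows by considering large blow-ups of a template for which the hypothesis fails.

For the first, let every member of $\mathcal F$ have at most $t$ vertices. Given an $r$-coloring of $K_n$, define partitions $\mathcal P_0,\dots,\mathcal P_t$ of its vertex set as follows. The partition $\mathcal P_0$ has one part. We obtain $\mathcal P_{j+1}$ by refining $\mathcal P_j$ according to the set of pairs $(i,X)\in[r]\times\mathcal P_j$ for which a vertex has at least $t$ neighbors of color $i$ in $X$. Then $|\mathcal P_t|\le L$ for some $L=L(r,t)$.

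Call a part of $\mathcal P_t$ \emph{large} if it has more than $rt$ vertices. Say that color $i$ \emph{links} two large parts $X$ and $Y$, possibly equal, if some vertex of $X$ has at least $t$ neighbors of color $i$ in $Y$, and some vertex of $Y$ has at least $t$ such neighbors in $X$. Any two large parts are linked by the most frequent color between them.

The parts that are not large meet at most $Lrtn$ edges. A color that does not link two large parts has at most $tn$ edges between them. So, if every color has more than $(Lrt+L^2t)n$ edges, then every color $i$ links some large parts $X_i$ and $Y_i$.

Define a full template on $2r$ distinct points $x_1,y_1,\dots,x_r,y_r$. Put $\pi(x_i)=X_i$, $\pi(y_i)=Y_i$ and $\chi(x_i,y_i)=i$. For every other unordered pair $x,y$, including $x=y$, let $\chi(x,y)$ be a color that links $\pi(x)$ and $\pi(y)$. By hypothesis, there are a forest $F\in\mathcal F$ and a map $g$ from $V(F)$ to this template such that each edge $uv$ has color $\chi(g(u),g(v))$.

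Root each component of $F$. We embed $F$ from the roots downward, placing a vertex $v$ of depth $j$ in the part of $\mathcal P_{t-j}$ that contains $\pi(g(v))$. This is possible for the roots, because their parts are large. Suppose that $v$ has been placed, and that $u$ is a child joined to it in color $i$. Some vertex of $\pi(g(v))$ has at least $t$ neighbors of color $i$ in the part of $\mathcal P_{t-j-1}$ containing $\pi(g(u))$. By the definition of $\mathcal P_{t-j}$, so does the image of $v$. One of these neighbors is unused, and we place $u$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Suppose first that $k$ is odd and $r>\binom{\ell+2}2$. We use the construction of \cite{BHMM}. Split $V(K_n)$ into $\ell+2$ nearly equal parts, give each pair of parts its own color, and divide the edges inside the parts among the remaining colors as equally as possible. Since $\ell$ is even, a balanced copy of $G$ would have an odd number $(\ell+1)k$ of edges leaving each part. Every part would then contain a vertex of odd degree, which is impossible. Hence $\bal_r(n,G)=\Omega(n^2)$.

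Now suppose that $k$ is even or $r\le\binom{\ell+2}2$. Letting one color form a spanning star shows that $\bal_r(n,G)\ge n-1$, because $\Delta(G)<k$. For the upper bound, by Theorem~\ref{thm:gap}, it suffices to find for each full template $T$ a map $f\colon V(G)\to T$ with $\sigma(f)=(k,\dots,k)$.

More than half of the vertices of a tree have degree $1$ or $2$, so $D(G)$ divides $2$. By Lemma~\ref{lem:switch}, it is therefore enough to make \eqref{eq:image} vanish in the $\mathbb F_2$-vector space $Q/2Q$. If $k$ is even, take $g\equiv z$.

If $k$ is odd, let $j=\dim Q/2Q$. By \eqref{eq:Phi}, the image of $\Phi$ contains $0$ and a basis, and it has at most $r$ pairwise sums. Hence
\[
1+j+\binom j2\le r\le\binom{\ell+2}2,
\]
which gives $j\le\ell$. So every element of $Q/2Q$ is a sum of exactly $\ell$ elements of the image of $\Phi$. We can thus choose $g$ on the $\ell$ vertices of odd degree so that \eqref{eq:image} vanishes in $Q/2Q$.
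\end{proof}

\section{Proofs of Theorems \ref{thm:exact} and \ref{thm:three}}\label{sec:paths}

In this section $r$ and $k$ are fixed, $n$ is large, and implicit constants may depend on $r$ and $k$. We use the theorem of Erd\H os and Gallai \cite{EG} that a graph on $n$ vertices with no $P_{j+1}$ has at most $jn/2$ edges.

\subsection{Preliminaries}

The next two lemmas join short paths into a balanced one.

\begin{lemma}\label{lem:join}
Let $k$ be even. In an $r$-colored complete graph, let $W$ and $Z$ be disjoint vertex sets with $|Z|\ge rk$, such that each $w\in W$ is joined to $Z$ in a single color $\gamma(w)$. Let $I$ be a nonempty set of colors, each of which is the value of $\gamma$ at $2rk$ or more vertices. Suppose that $W$ contains at most $k/2$ disjoint paths with the following properties.
\begin{enumerate}[(a)]
\item Together they have exactly $k$ edges of each color outside $I$, and no other edges.
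\item On their ends, $\gamma$ takes only values in $I$, each an even number of times.
\end{enumerate}
Then there are a balanced $P_{rk}$ and a balanced $C_{rk}$.
\end{lemma}

\begin{proof}
Add one-vertex paths from $W$, each counted as having two ends, until every color of $I$ is the value of $\gamma$ at exactly $k$ ends. Arrange all the paths in a row, and join consecutive ones through distinct vertices of $Z$. Attach the two outer ends to one new vertex of $Z$ to get the cycle, or to two different new vertices of $Z$ to get the path.
\end{proof}

The second lemma is contained in the proof of \eqref{eq:old} in \cite{BHMM}. We include the argument because it is not stated there separately.

\begin{lemma}[\cite{BHMM}]\label{lem:threepaths}
If a $3$-colored complete graph contains disjoint monochromatic copies of $P_k$ in the three colors, then it contains a balanced $P_{3k}$.
\end{lemma}

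\begin{proof}
Join the paths into a cycle with three connecting edges. We are done if three consecutive edges have the same multiset of colors as the connectors, since we can delete them.

Suppose that two connectors have color $3$ and the third has color $c$. The maximal arc of color $3$ containing the path of that color has at least two edges. If $c=3$, it has at least three. Otherwise it is adjacent to an edge of color $c$. In both cases we find consecutive edges of colors $3,3,c$.

By symmetry, we may now assume that the connectors have distinct colors. If one of them differs in color from both of its neighbors, we are done again. Otherwise the cycle consists of three monochromatic arcs of length $k+1$. Replace the two edges at the common end of the arcs of colors $1$ and $2$ by a chord, say of color $c$. The new cycle has two consecutive edges of colors $3$ and $c$, and deleting them leaves a balanced $P_{3k}$.
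\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Put $h=k/2$ and $N=\binom a2+a(n-a)$. For the lower bound, take the $N$ edges meeting a fixed set of $a$ vertices, and one more edge. Divide them as equally as possible among the first $r-1$ colors, and give all other edges color $r$. A path or cycle has at most $2a+1<(r-1)k$ edges in the first $r-1$ colors.

For the upper bound, suppose that every color has more than $\lfloor(N+1)/(r-1)\rfloor$ edges. The number of edges in each color is then at least
\begin{equation}\label{eq:each}
\frac{N+2}{r-1}=\Big(h-\frac1{r-1}\Big)n-O(1).
\end{equation}
Let $M=2r^3k$. For each color $c$, let $\ell_c$ be the largest $\ell\in\{0,\dots,h\}$ for which there are $M$ disjoint copies of $P_\ell$ in color $c$. Put $S=\{c:\ell_c<h\}$. For each $c\in S$ take a maximal family of disjoint copies of $P_{\ell_c+1}$ in color $c$, and let $A$ be the set of all their vertices. Then $|A|=O(1)$, and each $c\in S$ has at most $\ell_cn/2$ edges in $K_n-A$. The colors of $S$ thus have $O(n)$ edges, so $|S|\le r-1$.

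Partition $V(K_n)\setminus A$ into classes according to the colors of the edges to $A$. Call a class \emph{large} if it has at least $M$ vertices. For a class $Y$, let $A_c(Y)$ be the set of vertices of $A$ joined to $Y$ in color $c$. Only $O(1)$ edges lie inside $A$ or join $A$ to a class that is not large. So the weights $p_Y=|Y|/n$ on the large classes satisfy
\[
\sum_Yp_Y\le1,\qquad\sum_Yp_Y|A_c(Y)|\ge h-\frac1{r-1}-\frac{\ell_c}2-o(1)\quad(c\in S).
\]
There are at most $r$ sums here. By Carath\'eodory's theorem for cones, we can keep their values while passing to nonnegative weights supported on a family $\mathcal Y_0$ of at most $r$ large classes.

For a family $\mathcal Y$ of large classes, put $A_c(\mathcal Y)=\bigcup_{Y\in\mathcal Y}A_c(Y)$. For a fixed class $Y$, the sets $A_c(Y)$ are disjoint. Hence, for every $J\subseteq S$,
\begin{equation}\label{eq:union}
\Big|\bigcup_{c\in J}A_c(\mathcal Y_0)\Big|\ge\sum_{c\in J}(h-\ell_c)+\sum_{c\in J}\frac{\ell_c}2-\frac{|J|}{r-1}-o(1).
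\end{equation}
The left side is an integer. So the condition
\begin{equation}\label{eq:hall}
\Big|\bigcup_{c\in J}A_c(\mathcal Y)\Big|\ge\sum_{c\in J}(h-\ell_c)
\end{equation}
holds for $\mathcal Y=\mathcal Y_0$, except possibly when $J=S$, $|S|=r-1$ and $\ell_c=0$ for all $c\in S$.

\case{Case 1: Some family $\mathcal Y$ of at most $r+1$ large classes satisfies \eqref{eq:hall} for all $J\subseteq S$.}
By Hall's theorem there are disjoint sets $B_c\subseteq A_c(\mathcal Y)$, $c\in[r]$, with $|B_c|=h-\ell_c$. Assign each $v\in B_c$ to a class $Y\in\mathcal Y$ with $v\in A_c(Y)$.

Let $W$ consist of $A$, of $M$ vertices from each class of $\mathcal Y$, and of $M$ disjoint copies of $P_{\ell_c}$ in color $c$ for each $c$ with $\ell_c\ge1$. As $|W|=O(1)$, the pigeonhole principle gives a set $Z$ and a function $\gamma$ as in Lemma~\ref{lem:join}.

In each class of $\mathcal Y$, keep at least $M/r$ of the chosen vertices, all with the same value of $\gamma$. For each $c$ with $\ell_c\ge1$, keep at least $M/r^2=2rk$ of the chosen paths, so that $\gamma$ is constant on their first vertices and constant on their last vertices. Let $I$ be the set of all these constant values. It is nonempty, because some color lies outside $S$.

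For each $Y\in\mathcal Y$, let $v_1,\dots,v_s$ be the vertices of $\bigcup_{c\notin I}B_c$ assigned to $Y$. If $s\ge1$, take a path
\begin{equation}\label{eq:zigzag}
y_0v_1y_1v_2\dots v_sy_s
\end{equation}
in which the $y_j$ are kept vertices of $Y$. In addition, for each $c\notin I$ with $\ell_c\ge1$, take two kept paths of color $c$.

Each color $c\notin I$ now has $2|B_c|+2\ell_c=k$ edges. There are at most $(r+1)+2(r-1)\le k/2$ paths. They have fewer than $rk$ vertices in total, so, after reserving the vertices $v_j$, we can choose them to be disjoint greedily. Their ends come in pairs with the same value of $\gamma$, and these values lie in $I$. Hence Lemma~\ref{lem:join} applies.

\case{Case 2: There is no such family.}
We may then assume that $S=[r-1]$ and that $\ell_c=0$ for all $c\in S$. So $K_n-A$ has only color $r$. Write $A_c=A_c(\mathcal Y_0)$ and $A^*=\bigcup_{c\in S}A_c$. By \eqref{eq:union} and the failure of \eqref{eq:hall}, we have $|A^*|=a$. Every vertex of $A\setminus A^*$ is joined to every large class in color $r$, since otherwise adding that class to $\mathcal Y_0$ would put us in Case 1.

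By \eqref{eq:each}, there are two edges $e_1,e_2$ with colors in $S$ that avoid $A^*$. For $c\in S$, let $k_c$ be $k$ minus the number of these two edges that have color $c$. Then $\sum_{c\in S}k_c=2a$. Give each vertex of $A^*$ two slots. Since \eqref{eq:hall} holds for all proper subsets of $S$, Hall's theorem lets us fill the slots with colors so that each $c\in S$ is used $k_c$ times, and only at vertices of $A_c$.

Call a vertex \emph{mixed} if its slots have different colors, and choose a filling with the fewest mixed vertices. Regard each mixed vertex as an edge between its two colors. If this multigraph on $S$ had a cycle, we could orient the cycle and give both slots of each of its edges the color of the head. This would preserve all totals and reduce the number of mixed vertices. So there are at most $r-2$ mixed vertices.

Make each mixed vertex the center of a two-edge path with the colors of its slots and with ends in large classes. Cover the other vertices of $A^*$ by at most $r$ paths of the form \eqref{eq:zigzag}, again following the colors of the slots. Choose all these paths disjoint from each other and from $e_1\cup e_2$. Together with $e_1\cup e_2$, they form at most $2r\le k/2$ disjoint paths. These have $k$ edges in each color of $S$, and all their ends lie outside $A^*$.

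Let $Z$ consist of $rk$ unused vertices of the largest class, and let $W$ be its complement. Each vertex of $W$ is joined to $Z$ in a single color, and this color is $r$ for the vertices outside $A^*$. So Lemma~\ref{lem:join} applies with $I=\{r\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The lower bound is that of \cite{BHMM}. Divide the edges meeting a set of $k-1$ vertices as equally as possible between colors $1$ and $2$, and give all other edges color $3$. A path then has at most $2k-2$ edges of the first two colors.

For the upper bound, suppose that every color has at least $\frac{k-1}2n+C$ edges, where $C=C(k)$ is large. Then every color contains a $P_k$. If two colors each contain $2k+3$ disjoint copies of $P_k$, we can choose disjoint copies in all three colors, starting with the remaining color, and Lemma~\ref{lem:threepaths} applies.

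We may therefore assume that there is a set $X$ of $O(1)$ vertices such that $K_n-X$ has no $P_k$ of color $1$ and none of color $2$. By the Erd\H os--Gallai theorem,
\begin{equation}\label{eq:sparse}
\text{any $s$ vertices outside $X$ span at most $(k-1)s$ edges of colors $1$ and $2$.}
\end{equation}

Let $M=M(k)$ be large. For $c\in\{1,2\}$, let $\ell_c$ be the largest $\ell\in\{0,1,2\}$ for which $K_n-X$ has $M$ disjoint copies of $P_\ell$ in color $c$. For each $c$ with $\ell_c\le1$, take a maximal family of disjoint copies of $P_{\ell_c+1}$ of color $c$ in $K_n-X$. Let $A$ consist of $X$ and the vertices of these families, so that $|A|=O(1)$. Let $A_c$ be the set of vertices of $A$ with at least $M$ neighbors of color $c$ outside $A$.

If $\ell_c\le1$, then color $c$ has at most $(|A_c|+\ell_c/2)n+O(1)$ edges. If $\ell_1,\ell_2\le1$, the two colors together have at most $(|A_1\cup A_2|+(\ell_1+\ell_2)/2)n+O(1)$ edges. For large $C$ it follows that
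\begin{align}
2|A_c|+\ell_c&\ge k&&\text{if }\ell_c\le1,\label{eq:one}\\
2|A_1\cup A_2|+\ell_1+\ell_2&\ge2k-1&&\text{if }\ell_1,\ell_2\le1.\label{eq:two}
\end{align}

We build the path from pieces, whose shapes we specify before embedding them. A \emph{rooted piece} consists of one or two edges at a specified root in $A_1\cup A_2$. It may use color $c$ only if its root lies in $A_c$. A \emph{free piece} is a path of a color $c\in\{1,2\}$ with at most $\ell_c$ edges, possibly a single vertex.

\case{Claim:} There is a list of $k+1$ pieces, with $k$ edges of color $1$ and $k$ edges of color $2$ in total, in which the roots are distinct and at most two rooted pieces are single edges.

\smallskip
It suffices to find at most $k+1$ pieces, since we can add single vertices. Put $s_c=0$ if $\ell_c=2$, and $s_c=\lceil(k-\ell_c)/2\rceil$ otherwise. By \eqref{eq:one}, $|A_c|\ge s_c$. Using any $s_c$ roots from $A_c$, together with free pieces, we can form $k$ edges of color $c$ in $\lceil k/2\rceil$ pieces, at most one of which is a single edge. If $|A_1\cup A_2|\ge s_1+s_2$, the roots for the two colors can be chosen to be distinct, and we are done.

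Suppose that $|A_1\cup A_2|<s_1+s_2$. Then $s_1,s_2\ge1$ and there is a vertex $v\in A_1\cap A_2$. We may assume that $\ell_1\le\ell_2\le1$. By \eqref{eq:two}, only three possibilities remain:
\begin{enumerate}[(a)]
\item $k$ is odd, $\ell_1=\ell_2=0$ and $|A_1\cup A_2|=k$;
\item $k$ is odd, $\ell_1=0$, $\ell_2=1$ and $|A_1\cup A_2|=k-1$;
\item $k$ is even, $\ell_2=1$ and $|A_1\cup A_2|=k-1$.
\end{enumerate}
In each of them $|A_1\cup A_2|=s_1+s_2-1$. So there are disjoint sets $B_c\subseteq A_c\setminus\{v\}$ of size $s_c-1$. Take two edges of color $c$ at each vertex of $B_c$. At $v$, take one edge of each color if $k$ is odd, and two edges of color $1$ if $k$ is even. In (a), these $k$ pieces suffice. In (b) and (c), we have $k-1$ pieces and lack two edges of color $2$, which we add as free pieces. \hspace*{\fill}$\diamond$

\medskip
Embed the pieces by independent random choices. For each edge of a rooted piece, choose its other end uniformly from $M$ fixed neighbors of the root, of the required color and outside $A$. Choose each free piece uniformly from $M$ disjoint copies in $K_n-X$.

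Every non-root vertex is uniformly distributed on an $M$-set outside $X$. It coincides with a given root, or with a given independently chosen vertex, with probability at most $1/M$. By \eqref{eq:sparse}, two independently chosen vertices are joined in color $1$ or $2$ with probability at most $4k/M$. So, for large $M$, there is an outcome in which the pieces are disjoint paths and all edges between non-root vertices of different pieces have color $3$.

Arrange the pieces in a row, with any rooted single edges first and last and their roots outermost. Joining consecutive pieces adds exactly $k$ edges of color $3$, and gives a balanced $P_{3k}$.
\end{proof}

\section{Discussion}

Our characterizations do not cover graphs of large maximum degree, and some degree condition is necessary in Theorem~\ref{thm:main}. To see this, take three equal parts $V_1,V_2,V_3$, and use color $i$ inside $V_i$ and between $V_i$ and $V_{i+1}$, with indices modulo $3$. The color classes are equal, but every vertex sees only two colors. So no large star has a balanced copy, although its period is $1$. We have not optimized the exponent $1/12$, and we ask whether the theorem holds for $\Delta(G)=o(\sqrt m)$.

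For large $d$-regular graphs with $rk$ edges, Theorem~\ref{thm:explicit} gives a parity condition when $r\le3$ and the condition $d\mid k$ when $r\ge r_0(d)$. In between, Theorem~\ref{thm:main} reduces balanceability to a question modulo $d$, which we have not solved explicitly. What is the least $r$ for which there are arbitrarily large cubic graphs that are not $r$-balanceable?

For long paths $P_{rk}$ with linear balancing number, the leading coefficient remains unknown only when $k$ is odd and $4\le r\le6$. Confining $j$ colors to the edges meeting $\lceil jk/2\rceil-1$ vertices shows that it is at least $\max_{1\le j<r}(\lceil jk/2\rceil-1)/j$, and we expect this to be the answer. Finally, our results do not bear on whether the exponent in Theorem~\ref{thm:GH} is optimal for all $t$.

\end{document}
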